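# Exact relaxation to equilibrium for Ginzburg–Landau and zero-range dynamics and a one-site approach to derivative estimates for conservative semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the conservative Ginzburg–Landau dynamics on $\mathbb Z^d$ to satisfy $\operatorname{Var}(P_tu)=C_ut^{-d/2}+o(t^{-d/2})$ for all square integrable local functions $u$. The condition is the Poincaré inequality for the law of a single spin, and $C_u$ is explicit. For local functions, this removes the logarithm from the bound of Landim and Yau, together with their restriction to perturbations of the Gaussian potential. For bounded $u$ we prove the same asymptotics under a condition that allows stretched exponential tails, and we show by a counterexample that some tail condition is needed.

The proof works in every dimension, allows non-gradient mobilities, and uses no spectral gap or logarithmic Sobolev inequality for canonical measures. It also covers zero-range processes with bounded or decreasing rates, including some condensing models at their critical density.

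## 1. Introduction

We study the conservative Ginzburg–Landau dynamics on $\mathbb Z^d$,
$$
d\eta_x=\sum_{y\sim x}\big(V'(\eta_y)-V'(\eta_x)\big)\,dt+\sqrt2\sum_{i=1}^d\big(dB_{x-e_i,i}-dB_{x,i}\big),\tag{1.1}
$$
together with its non-gradient and integer-valued analogues. The $B_{x,i}$ are independent Brownian motions, and the product measure with marginal $\nu(ds)=e^{-V(s)}ds$ is reversible. Because of the conservation law, the semigroup $P_t$ has no spectral gap. One expects instead that every local function $u$ satisfies
$$
\operatorname{Var}(P_tu)=\frac{\chi\,(\tilde u')^2}{\sqrt{(8\pi t)^d\det D}}+o(t^{-d/2}).\tag{1.2}
$$
Here $\chi$ is the compressibility, $D$ is the diffusion matrix, and $\tilde u'$ is the derivative of the equilibrium mean of $u$ with respect to the density.

The rate $t^{-d/2}$ was obtained for symmetric simple exclusion by Bertini and Zegarlinski [1]. Janvresse, Landim, Quastel and Yau [7] proved (1.2) for zero-range processes with rates of linear growth. For (1.1), Landim and Yau [8] obtained the upper bound up to a logarithmic factor, when $V$ is a bounded perturbation of the Gaussian potential. Bodineau and Graham [2] studied convex potentials through a random walk representation. Upper bounds with a small loss were proved for Kawasaki dynamics in [3] and for a continuum model in [5].

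More recently, Gu and Yang [6] proved (1.2) for non-gradient exclusion processes with Bernoulli equilibrium. They expect the sharp upper bound to be universal, and they ask whether the constant is universal too.

We answer both questions for Ginzburg–Landau and zero-range dynamics. Under the integrability assumptions of Section 2, Theorem 3.2 says the following.

**i)** If $\nu$ satisfies a Poincaré inequality, then (1.2) holds for every local $u\in L^2$. If it does not, then the variance of one-site functions can decay arbitrarily slowly.

**ii)** If $\nu$ has all moments and its Poincaré constants on intervals grow at most polynomially, then (1.2) still holds for every bounded local $u$.

In fact, we identify $P_tu$ itself to leading order. This also gives a local limit theorem for space-time correlations (Corollary 3.7).

The method of [7, 8] relies on spectral gap and logarithmic Sobolev estimates for the dynamics in a box with fixed total mass. These estimates are the source of the restrictions on the potential and on the rates. We work instead with the derivatives $\partial_xP_tu$ with respect to the individual spins.

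A weighted energy estimate and Hardy's inequality bound $\sum_x\|\partial_xP_tu\|^2$, while the Dirichlet form shows that $\partial_xP_tu$ varies slowly in $x$. Our main observation is that a function with these two properties is close to a multi-affine polynomial of bounded degree with slowly varying coefficients. It is therefore almost invariant under translations of length $\delta\sqrt t$, with $\delta$ small but independent of $t$. Averaging over these translations gives the rate $t^{-d/2}$ with no loss. The same derivative bound replaces the spectral gap in Varadhan's non-gradient method [13], and this yields the constant.

Section 2 fixes the setting. Section 3 states the main theorem and deduces it from three propositions. The first two concern derivatives of the semigroup and are proved in Section 4. The third concerns fluctuation fields and is proved in Section 5. Section 6 gives examples and a counterexample, and Appendix A contains two auxiliary lemmas.

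## 2. Notation and Preliminaries

The spin space $S$, the probability measure $\nu$, the derivative $\partial$ and the function $\sigma$ are of one of two types.

- **Continuous spins:** $S=\mathbb R$, $\nu(ds)=e^{-V(s)}ds$ with $V\in C^1$, $\partial f=f'$ and $\sigma=V'$.
- **Discrete spins:** $S=\{0,1,\dots\}$, $\nu(k)>0$ for all $k$, $\partial f(k)=f(k+1)-f(k)$ and $\sigma(k)=\nu(k-1)/\nu(k)-1$, where $\nu(-1)=0$.

Our **standing assumption** is that $\nu$ has mean $\rho$ and finite variance $\chi$, and that $\sigma\in L^2(\nu)$.

Let $\mu=\nu^{\otimes\mathbb Z^d}$, with $d\ge1$. The symbols $E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\mu$. We write $|x|$ for the supremum norm and put $\Lambda_m=\{x:|x|\le m\}$. Translations act on functions so that $\tau_x\eta_0=\eta_x$. We write $E_A$ for conditional expectation given the spins in $A$, and $I_x$ for integration over $\eta_x$ alone. We abbreviate $E_m=E_{\Lambda_m}$, and set $\Delta_0=E_0$ and $\Delta_m=E_m-E_{m-1}$ for $m\geq1$.

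A function is *local* if it depends on finitely many spins. Let $\partial_x$ be $\partial$ acting on $\eta_x$. Let $\mathcal C$ be the space of local functions with bounded derivatives $\partial_xF$, of class $C^1$ when $S=\mathbb R$. For $F\in\mathcal C$,
$$
I_x\partial_xF=I_x[\sigma(\eta_x)F],\qquad \partial_xE_AF=\mathbf 1_{\{x\in A\}}E_A\partial_xF.\tag{2.1}
$$

Fix measurable local functions $a_1,\dots,a_d$ with $0<a_-\le a_i\le a_+<\infty$. For a bond $b=\{x,x+e_i\}$ put $a_b=\tau_xa_i$ and $\nabla_b=\nabla_{x,i}=\partial_{x+e_i}-\partial_x$. On $\mathcal C$ define
$$
\mathcal E(F,G)=\sum_bE[a_b\nabla_bF\,\nabla_bG],\qquad \mathcal E_0(F)=\sum_b\|\nabla_bF\|^2,\qquad \mathcal G(F)=\sum_x\|\partial_xF\|^2 .
$$
These forms are closable, since $\partial_x$ and $\nabla_b$ have densely defined adjoints. Let $\mathcal D$ and $H$ be the domains of the closures of $\mathcal E$ and $\mathcal G$. Since $\mathcal E_0\le4d\,\mathcal G$, we have $H\subset\mathcal D$.

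We denote by $P_t=e^{t\mathcal L}$ the symmetric Markov semigroup of the Dirichlet form $(\mathcal E,\mathcal D)$. It commutes with translations. Continuous spins with $a_i\equiv1$ give (1.1), and discrete spins with constant $a_i$ give zero-range processes; see Example 6.2 and Lemma A.2. For general $a_i$ the dynamics is non-gradient.

For a length scale $N\ge1$ put
$$
[F]_N^2=\mathcal G(F)+N^2\mathcal E_0(F),\qquad M_N(F)=\sum_{m\ge0}e^{m/N}\|\Delta_mF\|^2,
$$
with $[F]_N=\infty$ if $F\notin H$.

For a local $u\in L^2(\mu)$ and a Schwartz function $\varphi$ define
$$
\tilde u'=\frac1\chi\sum_x\operatorname{Cov}(u,\eta_x),\qquad Y_N^u(\varphi)=N^{-d/2}\sum_x\varphi(x/N)(\tau_xu-Eu),\qquad Y_N=Y_N^{\eta_0}.
$$
If $u$ depends only on the spins in $\Lambda_R$, independence gives
$$
\Big\|\sum_xc_x(\tau_xu-Eu)\Big\|^2\le(4R+1)^d\|u\|^2\sum_xc_x^2.\tag{2.2}
$$

For $g\in\mathcal C$ let $\Gamma_ig=\sum_z\nabla_{0,i}\tau_zg$. This is a finite sum, and it has mean zero. The diffusion matrix is the symmetric matrix given by Varadhan's formula
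$$
\theta\cdot D\theta=\frac1\chi\inf_{g\in\mathcal C}\sum_{i=1}^dE\big[a_i(\theta_i+\Gamma_ig)^2\big].\tag{2.3}
$$
The eigenvalues of $\chi D$ lie in $[a_-,a_+]$. The associated heat kernel is
$$
p_t(x)=\big((4\pi t)^d\det D\big)^{-1/2}\exp\big(-x\cdot D^{-1}x/4t\big).
$$

## 3. Exact rate of relaxation to equilibrium

We use one or the other of two conditions on $\nu$. In both, $f$ ranges over the one-site functions in $\mathcal C$.

**Hypothesis 3.1.**

**(P)** There is a constant $K$ such that $\operatorname{Var}_\nu f\le K\int(\partial f)^2d\nu$.

**(W)** All moments of $\nu$ are finite, and there is $q>0$ such that, for all large $R$,
$$
\inf_{c\in\mathbb R}\int_{|s|\le R}(f-c)^2d\nu\le R^q\int(\partial f)^2d\nu .
$$

**Theorem 3.2.** *Let $u$ be a local function. Assume either that (P) holds and $u\in L^2(\mu)$, or that (W) holds and $u$ is bounded. Then*
$$
\lim_{t\to\infty}t^{d/4}\Big\|P_tu-Eu-\tilde u'\sum_xp_t(x)(\eta_x-\rho)\Big\|=0.\tag{3.1}
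$$
*Conversely, suppose that (P) fails. Then for every positive function $r(t)\to0$ there is $u=f(\eta_0)\in L^2(\mu)$ with $\limsup_{t\to\infty}\operatorname{Var}(P_tu)/r(t)=\infty$.*

**Note 3.3.**

- The hypotheses concern one spin at one density. Under (W), the exponential tilts of $\nu$ need not exist.
- The theorem concerns local functions and reversible product measures. It gives no rate for the remainder, whereas [6] obtains a power saving for exclusion processes.

The proof uses three propositions. Only the second requires Hypothesis 3.1.

**Proposition 3.4.** *There are $N_0\ge1$ and $\lambda_0,c>0$ such that, for $N\ge N_0$, $t\geq0$ and $F\in L^2(\mu)$,*
$$
e^{-\lambda_0t}M_N(P_{N^2t}F)+c\int_0^te^{-\lambda_0s}[P_{N^2s}F]_N^2\,ds\le M_N(F).
$$

Define
$$
\Theta_N(F)=\begin{cases}[F]_N^2+M_N(F)&\text{under (P)},\\ [F]_N^2+M_N(F)+N^{-d}\|F\|_\infty^2&\text{under (W)}.\end{cases}
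$$

**Proposition 3.5.** *Assume (P) or (W). For every $\varepsilon>0$ there are $\delta>0$ and $N_\varepsilon$ such that*
$$
\|\tau_vF-F\|^2\le\varepsilon\,\Theta_N(F)\qquad\text{for all }F\in H,\ N\ge N_\varepsilon,\ |v|\le\delta N.
$$

**Proposition 3.6.** *For every local $u\in L^2(\mu)$, every $\varphi\in C_c^\infty(\mathbb R^d)$ and every $t>0$,*
$$
\lim_{N\to\infty}\big\|P_{N^2t}Y_N^u(\varphi)-\tilde u'\,Y_N(p_t*\varphi)\big\|=0.
$$

*Proof of Theorem 3.2.* We may assume $Eu=0$. Let $\kappa=0$ under (P) and $\kappa=\|u\|_\infty^2$ under (W).

*Step 1: the upper bound.* Set $N_n=2^nN_0$, $t_n=N_n^2$, and
$$
\alpha_n=N_n^d\|P_{t_n}u\|^2,\qquad\beta_n=N_n^dM_{N_n}(P_{t_n}u).
$$
These numbers are finite by Proposition 3.4, because $u$ is local. By Cauchy–Schwarz, $M_{2N}(F)\le\|F\|M_N(F)^{1/2}$. Applying Proposition 3.4 at scale $N_{n+1}$ to $P_{t_n}u$ therefore gives
$$
\beta_{n+1}\le C_1\sqrt{\alpha_n\beta_n}\le\tfrac14\beta_n+C_1^2\alpha_n,\qquad C_1=2^de^{\lambda_0}.\tag{3.2}
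$$

The same proposition at scale $N_n$ provides a time $s_n\in[t_n,t_{n+1}]$ with
$$
\Theta_{N_n}(P_{s_n}u)\le C_2(\beta_n+\kappa)N_n^{-d}.
$$
Fix $\varepsilon>0$ and apply Proposition 3.5 at time $s_n$. The semigroup is a contraction and commutes with $\tau_v$. Hence, for all large $n$,
$$
\|\tau_vP_tu-P_tu\|^2\le C_2\varepsilon(\beta_n+\kappa)N_n^{-d}\qquad(t\ge t_{n+1},\ |v|\le\delta N_n).\tag{3.3}
$$
By (2.2) and contractivity, the average of $\tau_vP_tu$ over $|v|\le\delta N_n$ has squared norm at most $C_u(\delta N_n)^{-d}$. It follows that
$$
\alpha_{n+1}\le2^{d+1}C_2\varepsilon(\beta_n+\kappa)+2^{d+1}C_u\delta^{-d}.\tag{3.4}
$$

Choose $\varepsilon$ with $2^{d+2}C_1^2C_2\varepsilon\le\frac14$, and put $\gamma_n=\beta_n+2C_1^2\alpha_n$. Then (3.2) and (3.4) give $\gamma_{n+1}\le\frac12\gamma_n+C$ for all large $n$. So $\alpha_n$ and $\beta_n$ are bounded. Since $\|P_tu\|$ is non-increasing,
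$$
\|P_tu\|^2\le Ct^{-d/2}.\tag{3.5}
$$
Now that $\beta_n$ is bounded, we use (3.3) with arbitrary $\varepsilon$ and $t\in[t_{n+1},t_{n+2}]$. This yields
$$
\lim_{\delta\to0}\ \limsup_{t\to\infty}\ \max_{|v|\le\delta\sqrt t}t^{d/4}\|\tau_vP_tu-P_tu\|=0.\tag{3.6}
$$

*Step 2: the leading term.* Let $N=\sqrt t$. Take a smooth $\varphi\ge0$ with integral one, supported in $[-\delta,\delta]^d$. The quantity in (3.1) equals $\|N^{d/2}P_tu-\tilde u'Y_N(p_1)\|$, which is at most
$$
\|N^{d/2}P_tu-P_tY_N^u(\varphi)\|+\|P_tY_N^u(\varphi)-\tilde u'Y_N(p_1*\varphi)\|+|\tilde u'|\,\|Y_N(p_1*\varphi-p_1)\|.
$$
Let $t\to\infty$ and then $\delta\to0$. The first term vanishes by (3.5) and (3.6), because $N^{-d}\sum_x\varphi(x/N)\to1$. The second vanishes by Proposition 3.6. The third converges to $|\tilde u'|\sqrt\chi\,\|p_1*\varphi-p_1\|_{L^2(\mathbb R^d)}$, which tends to zero with $\delta$. This proves (3.1).

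*Step 3: the converse.* Let $u=f(\eta_0)\in\mathcal C$ have mean zero and norm one. The spectral theorem and Jensen's inequality give
$$
\|P_tu\|^2\ge e^{-2t\mathcal E(u,u)}\ge\exp\Big(-4da_+t\int(\partial f)^2d\nu\Big).
$$
If (P) fails, the last integral can be made arbitrarily small. So for every $t$, the restriction of $P_t$ to centred one-site functions has norm one. The uniform boundedness principle, applied to the operators $r(n)^{-1/2}P_n$ on this space, gives the required $u$. $\square$

**Corollary 3.7.** *Let $u$ and $w$ satisfy the assumptions of the first part of Theorem 3.2. Then (1.2) holds, and*
$$
\lim_{t\to\infty}\ \sup_{x\in\mathbb Z^d}t^{d/2}\big|\operatorname{Cov}(P_t\tau_xu,w)-\chi\,\tilde u'\tilde w'\,p_t(x)\big|=0.
$$
*Moreover, (1.2) holds for all local $u\in L^2(\mu)$ if and only if (P) holds.*

*Proof.* Write the covariance as $\operatorname{Cov}(\tau_xP_{t/2}u,P_{t/2}w)$ and insert (3.1) in both factors. By Riemann sum approximation,
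$$
\sum_yp_{t/2}(y-x)p_{t/2}(y)=p_t(x)+o(t^{-d/2})
$$
uniformly in $x$, which proves the limit. Taking $w=u$, $x=0$ and time $2t$ gives (1.2). The necessity of (P) is the second part of Theorem 3.2. $\square$

## 4. A one-site approach to derivative estimates

### 4.1. The weighted energy estimate

Weighting the martingale increments $\Delta_mF$ exponentially is the cutoff argument of [7, 8]. We retain the dissipation term in that argument and convert it into a bound on $\mathcal G$.

*Proof of Proposition 3.4.* For $b=\{x,y\}$ with $|x|\le|y|$, put $m(b)=|x|$. Let $Z_b=E_{m(b)}[\sigma(\eta_y)F]$ if $|y|>|x|$, and $Z_b=0$ otherwise. By (2.1),
$$
\nabla_bE_mF=\mathbf 1_{\{m\ge m(b)\}}E_m\nabla_bF\pm\mathbf 1_{\{m=m(b)\}}Z_b,\tag{4.1}
$$
where the sign depends on the orientation of $b$.

Each $y\notin\Lambda_m$ has at most one neighbour in $\Lambda_m$, and the variables $\sigma(\eta_y)$ are centred and independent. Bessel's inequality, applied conditionally on the spins in $\Lambda_m$, gives
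$$
\sum_{b:\,m(b)=m}\|Z_b\|^2\le\|\sigma\|^2\|\Delta_{m+1}F\|^2.\tag{4.2}
$$
Thus $E_m$ is bounded on $\mathcal D$, and (4.1) extends from $\mathcal C$ to $\mathcal D$.

Fix $n$ and set $w_m=e^{\min(m,n)/N}$. The operator
$$
W=\sum_{m\geq0}w_m\Delta_m=w_n-\sum_{m<n}(w_{m+1}-w_m)E_m
$$
is bounded on $\mathcal D$. Writing $h=\nabla_bF$ and $j=m(b)$, we obtain from (4.1)
$$
\nabla_bWF=w_jh+\sum_{m\ge j}(w_{m+1}-w_m)(1-E_m)h\mp(w_{j+1}-w_j)Z_b.
$$

There is an integer $r$, independent of $b$, such that $a_b$ depends only on the spins in $\Lambda_{j+r}$. For $m\ge j+r$ we have
$$
E[a_bh(1-E_m)h]=E\big[a_b((1-E_m)h)^2\big]\ge0.
$$
For $j\le m<j+r$ the left side is at least $-a_+\|h\|^2$. Choose $N_0\geq1$ with $a_+(e^{r/N_0}-1)\le a_-/2$. Then, for $N\ge N_0$,
$$
E[a_bh\,\nabla_bWF]\ge w_j\Big(\frac{a_-}2\|h\|^2-\frac{2a_+}N\|h\|\,\|Z_b\|\Big)\ge w_j\Big(\frac{a_-}4\|h\|^2-\frac C{N^2}\|Z_b\|^2\Big).
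$$
Summing over $b$ and using (4.2) gives
$$
2N^2\mathcal E(F,WF)\ge\frac{a_-}2N^2\sum_bw_{m(b)}\|\nabla_bF\|^2-\lambda_0\langle F,WF\rangle .
$$

Now let $F\in L^2(\mu)$ with $M_N(F)<\infty$, and put $F_s=P_{N^2s}F$. For $s>0$ we have $\frac d{ds}\langle F_s,WF_s\rangle=-2N^2\mathcal E(F_s,WF_s)$. Integrating and letting $n\to\infty$ yields
$$
e^{-\lambda_0t}M_N(F_t)+\frac{a_-}2\int_0^te^{-\lambda_0s}\sum_bN^2e^{m(b)/N}\|\nabla_bF_s\|^2\,ds\le M_N(F).\tag{4.3}
$$

It remains to bound $\mathcal G(F_s)$. By Lemma A.1 and approximation from $\mathcal C$, the function $E_nF_s$ belongs to $H$. Using also (4.1) and (4.2),
$$
\mathcal G(E_nF_s)\le8\sum_b(1+m(b))^2\|\nabla_bF_s\|^2+8\|\sigma\|^2(1+n)^2\|\Delta_{n+1}F_s\|^2.
$$
The last term tends to zero because $M_N(F_s)<\infty$. The sum is finite for almost every $s$ by (4.3). For these $s$, weak compactness shows that $F_s\in H$ and that $\mathcal G(F_s)$ is bounded by the first term. Since $(1+m)^2\le2N^2e^{m/N}$, the proposition follows from (4.3). $\square$

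### 4.2. Continuity under translations

Chaos expansions were used for exclusion processes in [1, 6], where every local function is multi-affine. For our spin spaces we must also control the part of $F$ that is not multi-affine.

Write the Hoeffding decomposition as $F=\sum_AF_A$, where $A$ runs over finite sets and $F_A=\prod_{x\in A}(1-I_x)E_AF$. Let $Q_nF=\sum_{|A|\le n}F_A$. The components are orthogonal, and
$$
\sum_x\|(1-I_x)F\|^2=\sum_A|A|\,\|F_A\|^2.\tag{4.4}
$$

Let $\zeta(s)=(s-\rho)/\sqrt\chi$, $\zeta^A=\prod_{x\in A}\zeta(\eta_x)$ and $\hat F(A)=E[F\zeta^A]$. Let $\Pi_x$ be the orthogonal projection onto functions that are affine in $\eta_x$. Then $\Pi=\prod_x\Pi_x$ projects onto the closed span of the $\zeta^A$. The projections $I_x$, $\Pi_x$ and $Q_n$ all commute. Put
$$
r_n(F)=\sum_x\|(1-\Pi_x)Q_nF\|^2 .
$$

**Lemma 4.1.** *For $F\in H$, $v\in\mathbb Z^d$ and integers $1\le m\le n$,*
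$$
\|\tau_vF-F\|^2\le C\Big(\|F-Q_nF\|^2+m\,r_n(F)+\frac{\mathcal G(F)}m+m|v|^2\mathcal E_0(F)\Big).
$$

*Proof.* Assume $v\ne0$. By (2.1), $\sigma=\chi^{-1/2}\zeta+\sigma^\perp$, with $\sigma^\perp$ orthogonal to affine functions. Hence, for $x\notin B$,
$$
\hat F(B\cup\{x\})=\sqrt\chi\,E[\zeta^B\partial_xF]-\sqrt\chi\,E[\zeta^B\sigma^\perp(\eta_x)F].
$$
For fixed $x$ and $|B|<n$, the functions $\zeta^B\sigma^\perp(\eta_x)$ are orthogonal and lie in the range of $(1-\Pi_x)Q_n$. Also, summing along a lattice path gives
$$
\sum_x\|\partial_{x+v}F-\partial_xF\|^2\le C|v|^2\mathcal E_0(F).\tag{4.5}
$$
Bessel's inequality now yields
$$
\sum_{|A|\le n}|A|\,\hat F(A)^2\le C\big(\mathcal G(F)+r_n(F)\big)\tag{4.6}
$$
and
$$
\sum_x\ \sum_{\substack{|B|<n\\ x,\,x+v\notin B}}\big(\hat F(B\cup\{x+v\})-\hat F(B\cup\{x\})\big)^2\le C\big(|v|^2\mathcal E_0(F)+r_n(F)\big).\tag{4.7}
$$

Let $G=\Pi Q_mF$. Since $1-\Pi\le\sum_x(1-\Pi_x)$, inequality (4.6) implies
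$$
\|F-G\|^2\le\|F-Q_nF\|^2+r_n(F)+\frac Cm\big(\mathcal G(F)+r_n(F)\big).\tag{4.8}
$$

Next, $\|\tau_vG-G\|^2=\sum_{|A|\le m}(\hat F(A+v)-\hat F(A))^2$. Order $\mathbb Z^d$ lexicographically, reversing the order if necessary so that $v\succ0$. For $A=\{x_1\succ\dots\succ x_k\}$, move the points by $v$ one at a time, starting with $x_1$. At step $j$ the set $B_j\cup\{x_j\}$ becomes $B_j\cup\{x_j+v\}$, where
$$
B_j=\{x_1+v,\dots,x_{j-1}+v,\ x_{j+1},\dots,x_k\}.
$$
The set $B_j$ contains neither $x_j$ nor $x_j+v$. The pair $(B_j,x_j)$ determines $(A,j)$, because the points already moved are exactly those above $x_j$. By Cauchy–Schwarz, $\|\tau_vG-G\|^2$ is therefore at most $m$ times the left side of (4.7). Together with (4.8), this proves the lemma. $\square$

**Lemma 4.2.** *Assume (P) or (W), and let $n=\lceil N^{1/5}\rceil$. There are numbers $\varepsilon_N\to0$ such that, for all large $N$ and all $F\in H$,*
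$$
\|F-Q_nF\|^2+r_n(F)\le\varepsilon_N\Theta_N(F).
$$

*Proof.* For large $N$ there is a bounded function $\vartheta\ge0$ on $S$ such that
$$
\operatorname{Var}_\nu f\le N^{1/10}\int(\partial f)^2d\nu+\int\vartheta f^2d\nu,\tag{4.9}
$$
$$
\int\vartheta\,d\nu\le N^{-4d},\qquad\omega_N:=\int\vartheta(s)(s-\rho)^2\,\nu(ds)\to0 .
$$
Under (P), take $\vartheta=0$. Under (W), take $R=N^{1/(10q)}$ and
$$
\vartheta=2\cdot\mathbf 1_{\{|s|>R\}}+4\nu(|s|>R).
$$
The optimal $c$ in (W) is the conditional mean of $f$ on $\{|s|\le R\}$, so $c^2\le2\int f^2d\nu$ for large $R$. Splitting $\int(f-c)^2d\nu$ at $|s|=R$ gives (4.9). The other two properties follow from the moment assumption.

Apply (4.9) in the variable $\eta_x$:
$$
\|(1-I_x)F\|^2\le N^{1/10}\|\partial_xF\|^2+E[\vartheta(\eta_x)F^2].\tag{4.10}
$$
Applying it instead to $F-(\eta_x-\rho)I_x\partial_xF$ gives
$$
\|(1-\Pi_x)F\|^2\le N^{1/10}\|(1-I_x)\partial_xF\|^2+2E[\vartheta(\eta_x)F^2]+2\omega_N\|\partial_xF\|^2 .
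$$

In this inequality, replace $F$ by its projection onto Hoeffding degree at most $n-1$ in the variables other than $\eta_x$. That projection commutes with $\partial_x$ and with multiplication by functions of $\eta_x$. It agrees with $Q_n$ on the range of $1-I_x$. Therefore
$$
\|(1-\Pi_x)Q_nF\|^2\le N^{1/10}\|(1-I_x)Q_n\partial_xF\|^2+2E[\vartheta(\eta_x)F^2]+2\omega_N\|\partial_xF\|^2.\tag{4.11}
$$
Inequalities (4.10) and (4.11) hold on $\mathcal C$ and extend to $H$ by continuity.

To estimate the first term in (4.11), compare $\partial_xF$ with $\partial_{x+z}F$ and average over $z\in\Lambda_\ell$, where $\ell=\lceil N^{1/2}\rceil$. By (4.5) and then (4.4),
$$
\begin{aligned}
\sum_x\|(1-I_x)Q_n\partial_xF\|^2&\le\frac2{|\Lambda_\ell|}\sum_y\sum_x\|(1-I_x)Q_n\partial_yF\|^2+C\ell^2\mathcal E_0(F)\\
&\le\frac{2n}\ell\,\mathcal G(F)+C\ell^2\mathcal E_0(F)\le CN^{-3/10}[F]_N^2 .
\end{aligned}\tag{4.12}
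$$

We use (4.10) and (4.11) only for $|x|\le N^2$. The terms $E[\vartheta(\eta_x)F^2]$ then sum to zero under (P), and to at most $CN^{-2d}\|F\|_\infty^2$ under (W). For $|x|>N^2$ we use
$$
\|(1-\Pi_x)Q_nF\|^2\le\|(1-I_x)F\|^2\le\|(1-E_{|x|-1})F\|^2\le e^{-|x|/N}M_N(F),
$$
and note that $\sum_{|x|>N^2}e^{-|x|/N}\to0$.

Summing (4.11) and using (4.12), we obtain $r_n(F)\le o(1)\Theta_N(F)$. Summing (4.10) and using (4.4), we obtain
$$
\|F-Q_nF\|^2\le n^{-1}N^{1/10}\mathcal G(F)+o(1)\Theta_N(F)\le o(1)\Theta_N(F).
$$
All the $o(1)$ factors are independent of $F$. $\square$

*Proof of Proposition 3.5.* Fix $m$. For large $N$ and $|v|\le N/m$, Lemmas 4.1 and 4.2 give
$$
\|\tau_vF-F\|^2\le C\big(m^{-1}+m\varepsilon_N\big)\Theta_N(F).
$$
Choose $m\ge2C/\varepsilon$, put $\delta=1/m$, and then take $N$ large. $\square$

## 5. Estimates for fluctuation fields

In this section only the standing assumption is used. Equilibrium fluctuations of a one-dimensional non-gradient Ginzburg–Landau model were obtained by Lu [9], using the method of [13]. We borrow from [13] the device of conditioning on a box and estimating the boundary terms. We combine it with the oscillating test functions of Murat and Tartar [12]. The boundary terms are controlled by $[F]_N$, so no spectral gap is needed.

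**Lemma 5.1.** *Let $K\in L^2(\mu)$ have mean zero, and let $\psi\in C_c^\infty(\mathbb R^d)$. Uniformly in $F\in H$, $y\in\mathbb Z^d$ and $A\subset\mathbb Z^d$,*
$$
\Big|N^{-d/2}\sum_x\psi\Big(\frac{x-y}N\Big)E\big[\tau_x(E_AK)\,\partial_xF\big]\Big|\le o(1)\,[F]_N\qquad(N\to\infty).
$$

*Proof.* Put $U_x=\psi((x-y)/N)\partial_xF$. By Cauchy–Schwarz,
$$
\sum_x\|U_x\|\le CN^{d/2}[F]_N,\qquad\sum_x\|U_{x+e_i}-U_x\|\le CN^{d/2-1}[F]_N .
$$
Let $K_{A,k}$ be the average of $\tau_vE_AK$ over $v\in\Lambda_k$. Replace $E_AK$ by $K_{A,k}$, and estimate the difference by shifting the summation variable. The left side is then at most
$$
C\big(\|K_{A,k}\|+kN^{-1}\|K\|\big)[F]_N.
$$
If $K$ is local, $E_AK$ is centred and depends only on spins on which $K$ depends. So $\sup_A\|K_{A,k}\|\to0$ as $k\to\infty$, by (2.2). The same holds for general $K$ by approximation in $L^2$. Take $k=\lceil\sqrt N\rceil$. $\square$

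Write $m_N(F,\psi)=N^{-d/2}\sum_x\psi(x/N)E[\partial_xF]$. The next lemma is a form of the Boltzmann–Gibbs principle.

**Lemma 5.2.** *Suppose that $\|F_N\|+[F_N]_N$ is bounded. For every local $w\in L^2(\mu)$ and every $\psi\in C_c^\infty(\mathbb R^d)$,*
$$
\langle F_N,Y_N^w(\psi)\rangle-\chi\tilde w'\,m_N(F_N,\psi)\to0.
$$

*Proof.* Fix a box on which $w$ depends. By (2.2), it suffices to treat a family whose span is dense among the centred $L^2$ functions of that box. We take $w=h(\eta_z)w_0$, where $w_0$ does not depend on $\eta_z$, and $h$ is bounded, compactly supported and centred.

Define
$$
k(s)=e^{V(s)}\int_s^\infty h\,d\nu\qquad\text{or}\qquad k(s)=\nu(s)^{-1}\sum_{j>s}h(j)\nu(j),
$$
according to the spin space. This function is bounded and compactly supported. With $K=k(\eta_z)w_0$, integration by parts gives $E[wF]=E[K\partial_zF]$ for $F\in H$. Taking $F=\eta_x$ and summing over $x$ shows that $EK=\chi\tilde w'$.

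Now apply Lemma 5.1 to $\tau_{-z}(K-EK)$, with $A=\mathbb Z^d$ and $y=z$. Shifting the argument of $\psi$ by $z/N$ in the remaining term costs $O(1/N)$. $\square$

**Lemma 5.3.** *Let $J_1,\dots,J_d\in L^2(\mu)$ have mean zero and satisfy*
$$
\sum_{x,i}E[\tau_xJ_i\,\nabla_{x,i}g]=0\qquad\text{for all }g\in\mathcal C.\tag{5.1}
$$
*Then, for $\psi\in C_c^\infty(\mathbb R^d)$ and uniformly in $F\in H$,*
$$
\Big|N^{1-d/2}\sum_{x,i}\psi(x/N)E[\tau_xJ_i\,\nabla_{x,i}F]\Big|\le o(1)\,[F]_N .
$$

*Proof.* We may take $F\in\mathcal C$. Fix $\delta\in(0,1)$, and let $\ell=\lceil\delta N\rceil$ and $B=\{0,\dots,\ell-1\}^d$. By (2.1),
$$
\nabla_{x,i}E_{B+z}F=\mathbf 1_B(x-z)E_{B+z}\nabla_{x,i}F+\big(\mathbf 1_B(x-z+e_i)-\mathbf 1_B(x-z)\big)E_{B+z}\partial_{x+e_i}F.
$$
Use $g=E_{B+z}F$ in (5.1), multiply by $\ell^{-d}\psi(z/N)$ and sum over $z$. With $y=x-z$ and $J_{i,y}=E_{B-y}J_i$, the result is $T_1+T_2=0$, where
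$$
T_1=\ell^{-d}\sum_{y\in B}\sum_{x,i}\psi\Big(\frac{x-y}N\Big)E[\tau_xJ_{i,y}\,\nabla_{x,i}F],
$$
$$
T_2=\ell^{-d}\sum_{y,i}\big(\mathbf 1_B(y+e_i)-\mathbf 1_B(y)\big)\sum_x\psi\Big(\frac{x-y}N\Big)E[\tau_xJ_{i,y}\,\partial_{x+e_i}F].
$$

For fixed $R$, the proportion of $y\in B$ with $\Lambda_R\subset B-y$ tends to one. Hence $\ell^{-d}\sum_{y\in B}\|J_{i,y}-J_i\|\to0$. Since $\psi$ is Lipschitz with compact support,
$$
N^{1-d/2}\Big|T_1-\sum_{x,i}\psi(x/N)E[\tau_xJ_i\,\nabla_{x,i}F]\Big|\le C(\delta+o(1))[F]_N.
$$

Only $2d\ell^{d-1}$ pairs $(y,i)$ contribute to $T_2$. Lemma 5.1, with $K=\tau_{-e_i}J_i$ and $A=B-y-e_i$, applies uniformly to all of them. It gives
$$
N^{1-d/2}|T_2|\le\frac{2dN}{\ell}\,o(1)\,[F]_N.
$$
Let $N\to\infty$ and then $\delta\to0$. $\square$

*Proof of Proposition 3.6.*

*Step 1: correctors.* Let $\mathcal X$ be the closure of $\{(\Gamma_ig)_{i\le d}:g\in\mathcal C\}$ in $L^2(\mu)^d$. For $\theta=e_j$, the infimum in (2.3), taken over $\mathcal X$, is attained at some $\xi^j$. Put $J_i^j=a_i(\delta_{ij}+\xi_i^j)$.

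The Euler–Lagrange equation says that $J^j\perp\mathcal X$. Polarising (2.3) then gives $EJ_i^j=\chi D_{ij}$. Constant vectors are also orthogonal to $\mathcal X$. By translation invariance of $\mu$, it follows that $J^j-EJ^j$ satisfies (5.1).

*Step 2: resolvents.* Fix $\lambda\ge\lambda_0$ and set
$$
F_N=(\lambda-N^2\mathcal L)^{-1}Y_N^u(\varphi)=\int_0^\infty e^{-\lambda s}P_{N^2s}Y_N^u(\varphi)\,ds.
$$
The field $Y_N^u(\varphi)$ has bounded norm and depends only on the spins in $\Lambda_{CN}$. So $M_N(Y_N^u(\varphi))$ is bounded. By Proposition 3.4 and Cauchy–Schwarz, $\|F_N\|+[F_N]_N$ is bounded too.

In particular, the functions $z\mapsto N^{d/2}E[\partial_{\lfloor Nz\rfloor}F_N]$ are bounded in $L^2(\mathbb R^d)$. Pass to a subsequence along which they converge weakly to some $f$. By Lemma 5.2, for all local $w\in L^2(\mu)$ and $\psi\in C_c^\infty$,
$$
m_N(F_N,\psi)\to\int f\psi,\qquad\langle F_N,Y_N^w(\psi)\rangle\to\chi\tilde w'\int f\psi.\tag{5.2}
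$$

Given $\varepsilon>0$, choose $g_j\in\mathcal C$ with $\|\Gamma_ig_j-\xi_i^j\|\le\varepsilon$ for all $i,j$. Write $\psi_j$ for the partial derivatives of $\psi$, and define
$$
G_N=Y_N(\psi)+\frac1N\sum_jY_N^{g_j}(\psi_j)\in\mathcal C .
$$
Then $\|G_N-Y_N(\psi)\|\to0$. Taylor's formula gives
$$
(\tau_xa_i)\nabla_{x,i}G_N=N^{-1-d/2}\Big(\sum_j\psi_j(x/N)\,\tau_xJ_i^j+R_{x,i}\Big).
$$
The remainder vanishes outside $O(N^d)$ sites and satisfies $\|R_{x,i}\|\le C\varepsilon+C_\varepsilon/N$.

By Lemma 5.3 we may replace $J_i^j$ by its mean in $N^2\mathcal E(F_N,G_N)$. Summation by parts then gives
$$
\begin{aligned}
N^2\mathcal E(F_N,G_N)&=\chi N^{1-d/2}\sum_{x,i,j}D_{ij}\psi_j(x/N)E[\nabla_{x,i}F_N]+O(\varepsilon)+o(1)\\
&=-\chi\,m_N(F_N,\nabla\cdot D\nabla\psi)+O(\varepsilon)+o(1).
\end{aligned}
$$
Insert this in the resolvent equation
$$
\lambda\langle F_N,G_N\rangle+N^2\mathcal E(F_N,G_N)=\langle Y_N^u(\varphi),G_N\rangle .
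$$
The right side tends to $\chi\tilde u'\int\varphi\psi$. Letting $N\to\infty$ and then $\varepsilon\to0$, we find that
$$
(\lambda-\nabla\cdot D\nabla)f=\tilde u'\varphi
$$
in the sense of distributions. This equation has a unique solution in $L^2(\mathbb R^d)$, so (5.2) holds without passing to a subsequence.

*Step 3: semigroups.* We have proved that
$$
\big\langle h(-N^2\mathcal L)Y_N^u(\varphi),Y_N^w(\psi)\big\rangle\to\chi\tilde u'\tilde w'\int\psi\;h(-\nabla\cdot D\nabla)\varphi\tag{5.3}
$$
for $h(s)=(\lambda+s)^{-1}$ with $\lambda\ge\lambda_0$. These functions span a dense subspace of $C_0([0,\infty))$, and both sides of (5.3) are bounded by $C\|h\|_\infty$. Hence (5.3) holds for $h(s)=e^{-ts}$. By (2.2) it extends to Schwartz functions $\psi$.

Finally, expand the squared norm in the proposition:
$$
\langle P_{2N^2t}Y_N^u(\varphi),Y_N^u(\varphi)\rangle-2\tilde u'\langle P_{N^2t}Y_N^u(\varphi),Y_N(p_t*\varphi)\rangle+(\tilde u')^2\|Y_N(p_t*\varphi)\|^2.
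$$
The three terms converge to $1$, $-2$ and $1$ times $\chi(\tilde u')^2\|p_t*\varphi\|^2_{L^2(\mathbb R^d)}$, so their sum tends to zero. $\square$

## 6. Examples and Counterexamples

We use the criteria of Muckenhoupt [11] and Miclo [10]. For continuous spins, (P) holds if and only if $\sup_{s>0}\nu((s,\infty))\int_0^se^{V}<\infty$ and the analogous bound holds on the negative half-line. For discrete spins, it holds if and only if $\sup_k\nu([k,\infty))\sum_{j<k}\nu(j)^{-1}<\infty$.

**Example 6.1.** Consider (1.1) with $V'\in L^2(\nu)$. Here $D=\chi^{-1}\mathrm{Id}$. Condition (P) holds if $V$ is a bounded perturbation of a convex function, or if $\liminf_{|s|\to\infty}\operatorname{sign}(s)V'(s)>0$. This covers the setting of [8], every confining polynomial, and potentials of linear growth. For all of these, every local $u\in L^2(\mu)$ satisfies
$$
\operatorname{Var}(P_tu)=\frac{\chi^{1+d/2}(\tilde u')^2}{(8\pi t)^{d/2}}+o(t^{-d/2}).
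$$

Suppose next that the density of $\nu$ is non-increasing in $|s|$ on each half-line, up to a bounded factor. Writing $f(s)-f(0)$ as an integral of $\partial f$ and applying Cauchy–Schwarz gives
$$
\int_{|s|\le R}(f-f(0))^2d\nu\le CR^2\int(\partial f)^2d\nu.\tag{6.1}
$$
So (W) holds as soon as all moments are finite. An example is $V(s)=(1+s^2)^{\alpha/2}+\text{const}$ with $0<\alpha<1$, for which (P) fails. In this case (1.2) holds for all bounded local functions, but fails for some square integrable ones.

**Example 6.2.** In the zero-range process, a particle jumps from $x$ to each neighbour at rate $g(\eta_x)$, where $g(0)=0$ and $g(k)>0$ for $k\geq1$. At fugacity $z$ one has $\nu(k)\propto z^k/(g(1)\cdots g(k))$. The Dirichlet form is $z\mathcal E_0$, so $a_i\equiv z$, $\sigma=g/z-1$ and $D=(z/\chi)\mathrm{Id}$.

If $g$ grows at most polynomially and $\liminf_kg(k)>z$, then the standing assumption and (P) hold. This extends the result of [7] to $g(k)=k^\alpha$ with $\alpha>0$, to the constant rate $g(k)=\mathbf 1_{\{k\ge1\}}$, and to the condensing rates $g(k)=1+b/k$ of [4] at every subcritical density.

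For $g(k)=1+b/k^\gamma$ with $b>0$ and $0<\gamma<1$, the critical measure at $z=1$ is decreasing and has a stretched exponential tail. The discrete version of (6.1) gives (W). Thus (1.2) holds for bounded local functions at the condensation threshold itself.

**Example 6.3.** The moment condition in (W) cannot be dropped. Let $d\ge3$ and $V(s)=\frac b2\log(1+s^2)+\text{const}$, with $3<b<d+1$. The standing assumption and (6.1) hold. We show that (1.2) fails for $u=\mathbf 1_{\{|\eta_0|\le1\}}$.

Take $h_1,h_2\in C_c^\infty((1,\infty))$ with values in $[0,1]$, such that $h_1\not\equiv0$ and $h_2=1$ on the support of $h_1$. For $R\ge1$ put $f_j=h_j(\eta_0/R)$. Then $Ef_1$ and $Ef_1^2$ are of order $R^{1-b}$, and $\mathcal E(f_j,f_j)\le CR^{-1-b}$.

Since $u\le1-f_2$ and $f_1f_2=f_1$,
$$
\langle u,P_tf_1\rangle\le\langle1-f_2,P_tf_1\rangle=\langle f_2,f_1-P_tf_1\rangle\le t\sqrt{\mathcal E(f_1,f_1)\mathcal E(f_2,f_2)}\le CtR^{-1-b}.
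$$
Choose $R=C'\sqrt t$ with $C'$ large. Then $\operatorname{Cov}(P_tu,f_1)\le-\frac12Eu\,Ef_1$ for $t\geq1$. By Cauchy–Schwarz,
$$
\operatorname{Var}(P_tu)\ge c\,t^{-(b-1)/2},
$$
which is incompatible with (1.2) because $b-1<d$. We do not determine the optimal number of moments in (W).

## Appendix A. Auxiliary proofs

**Lemma A.1.** *For $F\in\mathcal C$, one has $\mathcal G(F)\le4\sum_b(1+m(b))^2\|\nabla_bF\|^2$.*

*Proof.* This is Hardy's inequality. For a finitely supported sequence $h$,
$$
\sum_{k\ge0}h_k^2=\sum_{k\ge0}(k+1)(h_k^2-h_{k+1}^2)\le2\Big(\sum_{k\ge0}(k+1)^2(h_{k+1}-h_k)^2\Big)^{1/2}\Big(\sum_{k\ge0}h_k^2\Big)^{1/2}.
$$
Apply this to $x\mapsto\partial_xF(\eta)$ on each half-line in direction $\pm e_1$ starting from $\{x_1=0\}$. The bond joining the points numbered $k$ and $k+1$ has $m(b)\ge k$. Sum over the half-lines and take expectations. $\square$

The last lemma identifies $P_t$ with the usual pathwise constructions. Its Lipschitz hypothesis follows from the synchronous or basic coupling and Gronwall's lemma when $V'$ in (1.1), or $g$ in Example 6.2, is Lipschitz.

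**Lemma A.2.** *Let $T_t$ be a strongly continuous symmetric Markov semigroup on $L^2(\mu)$ whose Dirichlet form extends $(\mathcal E,\mathcal C)$. Suppose that, for every $u\in\mathcal C$ and $t>0$, the Lipschitz constants of $T_tu$ in the individual spins are summable. Then $T_t=P_t$.*

*Proof.* The function $E_nT_tu$ is local and Lipschitz, so it lies in $H$ (by mollification when $S=\mathbb R$). The numbers $\mathcal G(E_nT_tu)$ are bounded in $n$. Hence $T_tu\in H\subset\mathcal D$.

The span of the functions $T_tu$ is dense, invariant under the semigroup, and contained in the domain of its generator. It is therefore a core for the generator, and hence for the form. The form of $T_t$ is thus a closed extension of $(\mathcal E,\mathcal D)$ with a core inside $\mathcal D$, so the two forms coincide. $\square$

## References

[1] L. Bertini and B. Zegarlinski, Coercive inequalities for Kawasaki dynamics: the product case, *Markov Process. Related Fields* 5 (1999), 125–162.

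[2] T. Bodineau and B. Graham, Helffer–Sjöstrand representation for conservative dynamics, arXiv:1006.5622.

[3] N. Cancrini, F. Cesi and C. Roberto, Diffusive long-time behavior of Kawasaki dynamics, *Electron. J. Probab.* 10 (2005).

[4] S. Großkinsky, G. M. Schütz and H. Spohn, Condensation in the zero range process: stationary and dynamical properties, *J. Stat. Phys.* 113 (2003).

[5] C. Gu, Decay of semigroup for an infinite interacting particle system on continuum configuration spaces, preprint (2020).

[6] C. Gu and L. Yang, Relaxation to equilibrium of conservative dynamics II: non-gradient exclusion processes, arXiv:2509.20797.

[7] E. Janvresse, C. Landim, J. Quastel and H.-T. Yau, Relaxation to equilibrium of conservative dynamics I: zero-range processes, *Ann. Probab.* 27 (1999), 325–360.

[8] C. Landim and H.-T. Yau, Convergence to equilibrium of conservative particle systems on $\mathbb Z^d$, *Ann. Probab.* 31 (2003).

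[9] S. Lu, Equilibrium fluctuations of a one-dimensional nongradient Ginzburg–Landau model, *Ann. Probab.* 22 (1994).

[10] L. Miclo, An example of application of discrete Hardy's inequalities, *Markov Process. Related Fields* 5 (1999).

[11] B. Muckenhoupt, Hardy's inequality with weights, *Studia Math.* 44 (1972).

[12] F. Murat and L. Tartar, H-convergence, in *Topics in the Mathematical Modelling of Composite Materials*, Birkhäuser, 1997.

[13] S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions II, in *Asymptotic Problems in Probability Theory*, Pitman Res. Notes Math. 283, Longman, 1993.
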